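\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\oP}{\overrightarrow{P}}
\newcommand{\wt}{\widetilde}

\title[Bipartite graph and Turaev's shadow]{Lefschetz fibration, bipartite graph and \\ Turaev's shadow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We associate a shadowed polyhedron with every bipartite graph that fills a compact oriented surface, and a Seifert surface for the link of the graph with every matching. If the quiver of the matching has no directed cycle, then the polyhedron has an LF-structure and the Seifert surface is a fiber of a Lefschetz fibration on the disk cotangent bundle. Under a non-degeneracy condition we prove the converse: a directed cycle prevents the link from fibering in the class of this surface. The fibration that Ishikawa and Naoe found in the shadow of an admissible divide comes from one particular matching. As an application, we determine which connected free divides with one free endpoint have fibered links, and show that all of these links bound Lefschetz fibrations.
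\end{abstract}

\maketitle

\section{Introduction}

A'Campo~\cite{AC99,AC98} associated a link in $S^3$ with a generic system of immersed curves in the disk, called a divide, and proved that the link is fibered when the divide is connected. Milnor fibrations of plane curve singularities arise in this way. Ishikawa~\cite{Ish04} extended the construction to admissible divides on a compact oriented surface $\Sigma$, and realized the fibration as the boundary of a Lefschetz fibration on the disk cotangent bundle $N(\Sigma)$.

Ishikawa and Naoe~\cite{IN} described this fibration by means of Turaev's shadows. They introduced LF-structures, which are combinatorial data on a shadowed polyhedron that exhibit its $4$-manifold as a Lefschetz fibration. Their main theorem states that the shadow of an admissible divide $P$ has an LF-structure $\mathcal X_P$ whose fibration is that of $P$. They also found LF-structures for two families of free divides, and noted that they knew no admissibility condition for free divides.

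These results give sufficient conditions for fibering. We replace the divide by a bipartite graph, and give a condition that is sufficient and, outside a degenerate case, necessary.

Let $\Sigma$ be a compact connected oriented surface, possibly with boundary. Let $G$ be a finite connected graph in its interior, with at least one edge, whose vertices are colored so that every edge has a black end and a white end. Multiple edges are allowed. We assume that $G$ is {\it filling}: each component of $\Sigma\setminus G$ is either an open disk, called an {\it inner face}, or a collar of a component of $\partial\Sigma$, called an {\it outer face}. An edge or a vertex is {\it inner} if all the faces adjacent to it are inner. We build a shadowed polyhedron $(X_G,\gl_G)$ in four steps:
\begin{itemize}
\item[1.] around each vertex $v$, join the midpoints of consecutive edges by arcs enclosing a polygon $R_v$, and let $R_f$ be what remains of a face $f$;
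\item[2.] orient $\partial R_v$ counterclockwise if $v$ is black and clockwise if $v$ is white, so that the arcs form an oriented divide $\oP_G$ with one crossing on each edge of $G$;
\item[3.] attach an annulus to $\Sigma$ along each immersed circle of $\oP_G$;
\item[4.] give $R_v$ the gleam $\frac d2-1$, where $d$ is the valence of $v$, and give $R_f$ the gleam $-1$ for each inner face $f$.
\end{itemize}
Let $L(G)\subset\partial N(\Sigma)$ be the link of $\oP_G$. The annuli and the polygons $R_v$ form an orientable surface $F_G$ bounded by $L(G)$. Each inner face $f$ determines a closed curve $\gamma_f=\partial R_f$ on $F_G$, and these curves have one crossing for each inner edge.

\begin{definition}
A {\it matching} of $G$ is a set $M$ of inner edges such that every inner vertex lies on exactly one edge of $M$. Nothing is required at the other vertices. The {\it quiver} $\Omega_M$ has the inner faces as nodes, and one arrow across each inner edge $e$. If $e\notin M$, the arrow has the black end of $e$ on its left and is called {\it positive}. If $e\in M$, it has the black end on its right and is called {\it negative}.

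The matching is {\it acyclic} if $\Omega_M$ has no directed cycle, loops included. It is {\it tame} if, whenever the arrow across an edge $e\in M$ lies on a directed cycle, both ends of $e$ are inner vertices of valence at least two.
\end{definition}

Acyclic matchings are tame. If $\Sigma$ is closed and $G$ has no vertex of valence one, then every matching is tame. In Section~\ref{sec:3} we see that each matching $M$ gives a way to push $F_G$ into $\partial N(\Sigma)$. We denote the resulting Seifert surface of $L(G)$ by $F_M$. Our main result is the following.

\begin{theorem}\label{thm1}
Let $M$ be a matching of a filling bipartite graph $G$ in $\Sigma$, and consider the following conditions:
\begin{itemize}
\item[(1)] $M$ is acyclic;
\item[(2)] $(X_G,\gl_G)$ has an LF-structure, with surface $F_G$ and disks $R_f$, whose negative crossings are those on the edges of $M$;
\item[(3)] $N(\Sigma)$ has a Lefschetz fibration over the disk whose boundary open book has binding $L(G)$ and page $F_M$;
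\item[(4)] $L(G)$ is fibered, with a fiber surface homologous to $F_M$.
\end{itemize}
Then $(1)\Leftrightarrow(2)\Rightarrow(3)\Rightarrow(4)$. If $M$ is tame, all four conditions are equivalent. Under {\rm(1)}, the vanishing cycles are the curves $\gamma_f$, taken in any order that increases along the arrows of $\Omega_M$.
\end{theorem}

A filling divide $P$ gives a bipartite graph $G_P$ with the same link, and an Eulerian coorientation $\eta$ of $P$ gives a matching $M_\eta$ of $G_P$; see Sections~\ref{sec:2.1} and~\ref{sec:5}. No checkerboard coloring is needed for this.

\begin{corollary}\label{cor2}
Let $\eta$ be an Eulerian coorientation of a filling divide $P$ in $\Sigma$. If $\eta$ is acyclic, then $L(P)$ bounds a Lefschetz fibration on $N(\Sigma)$ with page $F_{M_\eta}$. If $\Sigma$ is closed and $\eta$ is not acyclic, then no fiber surface of $L(P)$ is homologous to $F_{M_\eta}$.
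\end{corollary}

For an admissible divide with its checkerboard coorientation, the LF-structure obtained here is $\mathcal X_P$, so the fibration is the one of~\cite[Theorem~1.1]{IN}.

In the disk, the criterion becomes a system of linear inequalities. A {\it weight} on $G$ is a function from the inner edges to $[0,1]$ whose values at each inner vertex add up to $1$. It is {\it strict} if it avoids the values $0$ and $1$.

\begin{theorem}\label{thm3}
Let $G$ be a connected bipartite graph in the disk.
\begin{itemize}
\item[(a)] If $G$ has a strict weight, then it has a matching, all of its matchings are acyclic, and they give isomorphic Lefschetz fibrations on $B^4$. The fiber surface of $L(G)$ is an iterated plumbing of positive Hopf bands.
\item[(b)] If $G$ has a tame matching but no strict weight, then $L(G)$ is not fibered.
\end{itemize}
\end{theorem}

A free divide in the disk may have endpoints in its inside regions, and these are called {\it free endpoints}. We call an edge of a free divide an {\it isthmus} if it contains no endpoint and has the same inside region on both sides.

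\begin{theorem}\label{thm4}
Let $Q$ be a connected free divide in the disk. Assume that $Q$ has exactly one free endpoint, or that $Q$ is a single interval with two free endpoints of opposite signs. Then the following are equivalent:
\begin{itemize}
\item[(1)] $Q$ has no isthmus;
\item[(2)] $L(Q)$ bounds a Lefschetz fibration on $B^4$;
\item[(3)] $L(Q)$ is fibered.
\end{itemize}
In this case the fiber surface is an iterated plumbing of positive Hopf bands.
\end{theorem}

This replaces the two sufficient conditions of~\cite[Theorem~1.2]{IN} by a complete criterion. The obstruction is finer than the Alexander polynomial: the last example of the paper is a non-fibered knot of genus $4$ whose Alexander polynomial is monic of degree $8$.

Two earlier results are close to Theorem~\ref{thm1}. For a consistent dimer model on the torus with an acyclic matching, Futaki and Ueda~\cite{FU} built a Lefschetz fibration abstractly from the surface $F_G$ and the curves $\gamma_f$, in order to compute its Fukaya category. The correspondence between acyclic matchings and orderings of the faces is theirs. For filling systems of geodesics on a closed hyperbolic surface, Cossarini and Dehornoy~\cite{CD} and Marty~\cite{Mar} showed that acyclic Eulerian coorientations give exactly the Birkhoff sections with the corresponding boundary, and Marty wrote the return maps as products of Dehn twists. Corollary~\ref{cor2} is a four-dimensional counterpart of their results for curves that need not be geodesics. Our proof of $(4)\Rightarrow(1)$ uses no flow and no consistency condition. It works with the homology of certain infinite covers.

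We say nothing about graphs without matchings, and we do not decide condition~(4) for matchings that are not tame. Some hypothesis of this kind is needed, as the remark at the end of Section~\ref{sec:4} shows.

\section{Preliminaries}

All Lefschetz fibrations have positive singularities and the disk as base. Homology has integer coefficients unless stated otherwise. At a crossing of two oriented arcs on a surface, we call a corner {\it coherent} if one of its sides runs into the crossing and the other runs out of it. Every crossing has two coherent corners, and they are opposite.

\subsection{Divides}\label{sec:2.1}

We round the corners of $N(\Sigma)$, orient it as a cotangent bundle, and identify vectors with covectors by a metric. For the disk $D$ we have $N(D)=B^4$.

\begin{definition}
An {\it oriented divide} is a generic immersion of oriented circles into the interior of $\Sigma$. Its link consists of its positive unit tangent vectors. A {\it divide} $P$ is the image of a generic proper immersion of circles and intervals. Its link $L(P)$ consists of all points of $\partial N(\Sigma)$ that are tangent to $P$.
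\end{definition}

A region of $P$ is {\it outside} if it meets $\partial\Sigma$, and {\it inside} otherwise. We call $P$ {\it filling} if it is connected and has a double point, every inside region is a disk, and every outside region is either a collar of a component of $\partial\Sigma$ or a disk meeting $\partial\Sigma$ in one arc. The admissible divides of~\cite{Ish04,IN} with a double point are filling and have a checkerboard coloring. Here we include in admissibility the one-arc condition added in~\cite{Ish04b}.

\begin{definition}[\cite{CD,Mar}]
A coorientation $\eta$ of the edges of $P$ is {\it Eulerian} if, around every double point, two of the four half-edges are cooriented clockwise and two counterclockwise. It is {\it acyclic} if the dual graph of $P$, directed by $\eta$, has no directed cycle.
\end{definition}

We recall where these objects come from. Oriented divides and free divides are due to Gibson and Ishikawa~\cite{GI02a,GI02b}. Kawamura~\cite{Kaw} defined links of immersed graphs and proved that they are quasipositive. The curve $\oP_G$ is Postnikov's alternating strand diagram~\cite{Pos}, the surface $F_G$ is the conjugate surface of~\cite{GK}, and $L(G)$ is the plabic link of~\cite{STWZ,FPST,GL}. The passage from a divide to a bipartite graph is taken from~\cite{FPST}. Hopf plumbing structures were known for connected divides~\cite{Ish02}, and a related family of fibered links is studied in~\cite{BLL}. For Lefschetz fibrations on cotangent bundles that come from Morse functions, see~\cite{DO,Gir}.

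\subsection{Shadows}

We use the terminology of~\cite[Section~2.2]{IN}. A {\it shadow} of a compact oriented $4$-manifold $W$ is a proper, locally flat simple polyhedron $X$ onto which $W$ collapses. Along the boundary of an internal region $R$, the other two sheets of $X$ determine a line field in the normal bundle of $R$. The {\it gleam} of $R$ is the Euler number of the normal bundle relative to this line field.

\begin{theorem}[Turaev~\cite{Tur94}; see also~\cite{CT}]\label{thm:turaev}
The pair $(W,X)$ is determined, up to orientation-preserving diffeomorphism, by $X$ and its gleams.
\end{theorem}

We need two known computations of gleams.

\begin{lemma}[{\cite[Lemma~3.1]{IN}}]\label{lem:front}
Let $X\subset N(\Sigma)$ be the union of $\Sigma$ and the annuli swept out by the positive tangent vectors of an oriented divide. Then $X$ is a shadow of $N(\Sigma)$. An internal region $R$ with $c$ coherent corners has gleam $\frac c2-\chi(R)$.
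\end{lemma}

\begin{lemma}[\cite{Tur94}; {\cite[Section~3]{CT}}]\label{lem:diagram}
Let $F$ be a compact oriented surface with boundary, $I\subset\partial D^2$ an arc, and $\Gamma\subset F\times I$ an oriented link with a generic projection to $F$. Attach $2$-handles to $F\times D^2$ along $\Gamma$ with the blackboard framing minus $1$. The resulting manifold has a shadow consisting of $F\times\{0\}$ and one disk attached along the projection of each component. These disks have gleam $-1$. The gleam of an internal region in $F$ is a sum over its corners: a crossing of sign $\varepsilon$ contributes $\frac\varepsilon2$ to each coherent corner and $-\frac\varepsilon2$ to each of the other two.
\end{lemma}

\begin{definition}[\cite{IN}]
An {\it LF-structure} on a shadowed polyhedron is a collapse onto $F\cup D_1\cup\dots\cup D_n$, where $F$ is an orientable surface and the $D_i$ are disks attached along simple closed curves, with the following property. For one orientation of $F$, the gleams are those that Lemma~\ref{lem:diagram} assigns to the link in which $\partial D_j$ passes over $\partial D_i$ whenever $i<j$.
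\end{definition}

In this case the handles are attached along curves in successive fibers of $F\times\partial D^2$, with the fiber framing minus $1$. Hence the $4$-manifold is a Lefschetz fibration with regular fiber $F$ and vanishing cycles $\partial D_1,\dots,\partial D_n$; see~\cite[Section~8.2]{GS}.

The method of recognizing a Lefschetz fibration by comparing gleams is that of~\cite{IN}. Shadows of divides are studied further in~\cite{IKN}. A symplectic description of $T^*\Sigma$ by handles attached along the curves $\gamma_f$ is due to Shende, Treumann and Williams~\cite{STW}.

\section{From bipartite graph to shadow}\label{sec:3}

We describe $N(\Sigma)$ by handles attached to $F_G\times D^2$, and then prove the first half of Theorem~\ref{thm1}. Orient $\gamma_f$ as the boundary of $R_f\subset\Sigma$. Let $X'_G$ be the union of $F_G$ and the disks $R_f$ of the inner faces.

\begin{lemma}\label{lem:shadow}
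The polyhedron $X'_G$ is a shadow of $N(\Sigma)$ with boundary $L(G)$. Its internal regions are the $R_v$ and $R_f$ with $v$ and $f$ inner, and their gleams are given by $\gl_G$. Moreover $F_G$ is a connected orientable surface, in which the curves $\gamma_f$ cross once for each inner edge. At the crossing on an edge with ends $b$ and $w$, the coherent corners are occupied by $R_b$ and $R_w$.
\end{lemma}

\begin{proof}
With respect to $\oP_G$, every corner of $R_v$ is coherent and no corner of $R_f$ is. By Lemma~\ref{lem:front}, $X_G$ is a shadow of $N(\Sigma)$ with gleam $\gl_G$. Collapse the outer faces, starting from $\partial\Sigma$. A polygon $R_v$ adjacent to an outer face merges with a boundary region. The other internal regions, and the sheets attached along their boundaries, are untouched. So their gleams do not change.

Each arc of $\oP_G$ bounds one polygon $R_v$ and one annulus. At the crossing on an edge, label the four half-arcs $h_1,\dots,h_4$ so that $R_b,R_f,R_w,R_{f'}$ occupy the corners $h_1h_2$, $h_2h_3$, $h_3h_4$, $h_4h_1$. The annuli are attached along $h_1\cup h_3$ and $h_2\cup h_4$. Thus $F_G$ is a disk near this point, and the half-arcs appear in it in the cyclic order $h_1,h_2,h_4,h_3$. It follows that $h_2\cup h_3\subset\partial R_f$ and $h_4\cup h_1\subset\partial R_{f'}$ cross transversely in $F_G$, and that $R_b$ and $R_w$ occupy opposite corners. These corners are coherent, because the adjacent faces orient all the sides of a polygon clockwise.

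Orient each $R_v$ so that it induces the orientation of $\oP_G$ on its boundary, and each annulus so that it induces the opposite one. This orients $F_G$. Finally, $F_G$ is homotopy equivalent to $G$, so it is connected.
\end{proof}

The local picture in this proof, with its colors and orientations, is the same at every edge. We can therefore choose the orientation of $F_G$ so that the following holds at every inner edge: if one crosses the edge from $f$ to $f'$ with the black end on the left, then placing $\gamma_{f'}$ over $\gamma_f$ makes a positive crossing. We orient $L(G)$ as $\partial F_G$. Up to reversing all components, this is the orientation given by $\oP_G$.

For a matching $M$, let $\Gamma_M\subset F_G\times I$ be the link that projects to $\bigcup\gamma_f$ and has negative crossings exactly on the edges of $M$. Then
\begin{equation}\label{eq:arrow}
\text{\it each arrow of $\Omega_M$ points from the lower strand to the upper strand,}
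\end{equation}
and the sign of the arrow is the sign of the crossing. Let $W_M$ be obtained from $F_G\times D^2$ by attaching $2$-handles along $\Gamma_M$ with the blackboard framing minus $1$.

\begin{lemma}\label{lem:model}
There is an orientation-preserving diffeomorphism from $W_M$ to $N(\Sigma)$ that takes $F_G\times\{0\}$ to $F_G$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:diagram}, $X'_G$ is a shadow of $W_M$ in which each $R_f$ has gleam $-1$. Let $v$ be an inner vertex of valence $d$. The $d$ corners of $R_v$ are coherent, and exactly one of them is at a negative crossing. So the gleam of $R_v$ is $\frac{d-1}2-\frac12=\frac d2-1$. The assertion follows from Lemma~\ref{lem:shadow} and Theorem~\ref{thm:turaev}.
\end{proof}

We fix such a diffeomorphism; the choice plays no role below. Take $z_0\in\partial D^2\setminus I$. We define $F_M$ to be the surface $F_G\times\{z_0\}$, extended radially in $\partial F_G\times D^2$ to $L(G)=\partial F_G\times\{0\}$.

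\begin{proof}[Proof of Theorem~\ref{thm1}, except $(4)\Rightarrow(1)$]
Assume (1), and number the inner faces $f_1,\dots,f_n$ so that every arrow increases the index. Since $\Omega_M$ has no loop, each $\gamma_{f_i}$ is simple. By~\eqref{eq:arrow}, $\Gamma_M$ is the link in which $\gamma_{f_j}$ passes over $\gamma_{f_i}$ for $i<j$. The gleam computation in Lemma~\ref{lem:model} gives (2). Also $W_M$ is a Lefschetz fibration with these vanishing cycles, and $F_M$ is a page of its boundary. This gives (3), which implies (4).

If (2) holds, then by~\eqref{eq:arrow} the arrows of $\Omega_M$ either all increase or all decrease the index of the disks, according to the orientation of $F_G$ used in the LF-structure. Hence (1) holds.
\end{proof}

\begin{remark}
Every LF-structure with surface $F_G$ and disks $R_f$ arises in this way. Indeed, a polygon with $d$ coherent corners has gleam $\frac d2-1$ only if exactly one corner is at a negative crossing.
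\end{remark}

\section{Matchings with directed cycles}\label{sec:4}

In this section $M$ is a tame matching and $F=F_G$. No inner vertex has valence one, since the edge at such a vertex would belong to $M$ and its arrow would be a loop.

Let $E$ be the exterior of $L(G)$. By Lemma~\ref{lem:model}, it is obtained from $F\times\partial D^2$ by surgery on $\Gamma_M$. Order the strongly connected components of $\Omega_M$ so that arrows between different components go upward. By~\eqref{eq:arrow}, a vertical isotopy moves the corresponding sublinks of $\Gamma_M$ into disjoint horizontal slabs. Thus copies of $F$, one of which is $F_M$, cut $E$ into pieces, one for each component. We call these pieces {\it layers}.

Fix a component $C$. Let $\Omega_C$ be the full subquiver on $C$, and let $Z$ be the layer of $C$, with bottom $F_-$ and top $F_+$. We will show that $\pi_1(F_\pm)\to\pi_1(Z)$ is injective, and that $\pi_1(F_+)\to\pi_1(Z)$ is not onto if $\Omega_C$ has an arrow.

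Put $X_C=F\cup\bigcup_{f\in C}R_f$ and $\Pi=\pi_1(X_C)$. Let $\wt F$ be the preimage of $F$ in the universal cover of $X_C$. It is connected, and each $\gamma_f$ with $f\in C$ lifts to closed curves in it. Surgery on the lifted link in $\wt F\times I$ gives a regular covering $\wt Z\to Z$ with group $\Pi$. The components and crossings of the lifted link are the nodes and arrows of a quiver $\wt\Omega$ that covers $\Omega_C$. For an arrow $a$, we write $t(a)$, $h(a)$ and $\varepsilon(a)$ for its tail, head and sign. Let $\mathcal C$ be the group of finitely supported integer functions on the nodes of $\wt\Omega$, and define $V_\pm\colon\mathcal C\to\mathcal C$ by
\begin{align*}
(V_+u)(x)&=u(x)-\sum_{h(a)=x}\varepsilon(a)\,u(t(a)),\\
(V_-u)(x)&=u(x)-\sum_{t(a)=x}\varepsilon(a)\,u(h(a)).
\end{align*}

\begin{lemma}\label{lem:homology}
We have $H_2(\wt Z,\wt F_\pm)\cong\ker V_\pm$ and $H_1(\wt Z,\wt F_\pm)\cong\operatorname{coker}V_\pm$.
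\end{lemma}

\begin{proof}
Let $Y$ be the exterior of the lifted link in $\wt F\times I$. Since $H_*(\wt F\times I,\wt F_+)=0$, excision shows that $H_1(Y,\wt F_+)$ is free on the meridians $\mu_x$, and that $H_2(Y,\wt F_+)$ is free on the boundary tori. These tori bound the surgery solid tori in $\wt Z$. The sequence of the triple $(\wt Z,Y,\wt F_+)$ therefore reduces to
\[
0\to H_2(\wt Z,\wt F_+)\to H_2(\wt Z,Y)\to H_1(Y,\wt F_+)\to H_1(\wt Z,\wt F_+)\to0 .
\]
The group $H_2(\wt Z,Y)$ is free on the meridian disks of the surgery solid tori, and the middle map sends the disk of a node $y$ to its framing curve $\lambda_y$. Push $\lambda_y$ straight up into $\wt F_+$. It passes through the link once at each crossing where $y$ is the lower strand. Hence
\[
\lambda_y=-\mu_y+\sum_{t(a)=y}\varepsilon(a)\,\mu_{h(a)},
\]
and the middle map is $-V_+$. For $\wt F_-$, push downward instead.
\end{proof}

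Let $v$ be an inner vertex, and let $m$ be the arrow across the edge of $M$ at $v$. The arrows across the other edges at $v$ are positive. They form a non-empty directed path $p_v$ that goes around $v$ from $t(m)$ to $h(m)$.

\begin{lemma}\label{lem:acyclic}
The quiver $\wt\Omega$ has no directed cycle.
\end{lemma}

\begin{proof}
We may assume that $\Omega_C$ has an arrow. Then every node of $\wt\Omega$ has an incoming arrow and an outgoing arrow.

Let $S$ be obtained from $\Sigma$ by removing a small open disk from each inner face not in $C$. Both $S$ and $X_C$ deformation retract onto the union of all the $R_v$ and of the $R_f$ with $f\in C$. Thus $\wt\Omega$ is drawn in the universal cover $\wt S$, as the part of the dual graph of the lifted graph $\wt G$ spanned by the faces over $C$.

Suppose that $\wt\Omega$ has a directed cycle, and take a simple one. It bounds a disk $\Delta\subset\wt S$. A face of $\wt G$ that does not lie over $C$ misses the cycle and contains points of $\partial\wt S$, so it misses $\Delta$. Therefore the arrows in $\Delta$ cut it into polygons, one around each vertex of $\wt G$ in $\Delta$, and these vertices lie over inner vertices. Let $n_0$, $n_1$, $n_2$ be the numbers of interior nodes, interior arrows and polygons of $\Delta$, and let $\ell$ be the length of the cycle. Then $n_0-n_1+n_2=1$.

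There are $2n_1+\ell$ corners in all. The boundary of a polygon consists of a path $p_v$ and one arrow with the same endpoints, so exactly two of its corners are not coherent. Hence there are $2n_1+\ell-2n_2$ coherent corners. On the other hand, each interior node has both incoming and outgoing arrows, so it has at least two coherent corners. Each boundary node has at least one coherent corner in $\Delta$. Thus
\[
2n_1+\ell-2n_2\geq 2n_0+\ell ,
\]
that is, $n_0-n_1+n_2\leq0$. This is a contradiction.
\end{proof}

By this lemma, the arrows generate a partial order on the nodes of $\wt\Omega$.

\begin{lemma}\label{lem:injective}
The maps $\pi_1(F_\pm)\to\pi_1(Z)$ are injective.
\end{lemma}

\begin{proof}
Let $0\neq u\in\mathcal C$. At a minimal element of the support of $u$ we have $V_+u=u$, and at a maximal element we have $V_-u=u$. So $V_\pm$ is injective, and $H_2(\wt Z,\wt F_\pm)=0$. Since $\wt F$ has non-empty boundary, it follows that $H_2(\wt Z)=0$ and that $H_1(\wt F_\pm)\to H_1(\wt Z)$ is injective. In particular $H_2(\pi_1(\wt Z);\Q)=0$.

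We use a theorem of Stallings~\cite[Section~7]{Sta65}: in a group $B$ with $H_2(B;\Q)=0$, elements that are linearly independent in $H_1(B;\Q)$ freely generate a free subgroup. Applied to a free basis of $\pi_1(\wt F_\pm)$, it shows that $\pi_1(\wt F_\pm)\to\pi_1(\wt Z)$ is injective. The kernel of $\pi_1(F_\pm)\to\pi_1(Z)$ maps trivially to $\Pi$, so it lies in $\pi_1(\wt F_\pm)$. Hence it is trivial.
\end{proof}

Let $m$ be a negative arrow of $\Omega_C$, and let $b$ and $w$ be the black and white ends of its edge. Since $m$ lies on a directed cycle, tameness says that $b$ and $w$ are inner. The paths $p_b$ and $p_w$ join two nodes of $C$, so they lie in $\Omega_C$. We call the last arrow of $p_b$ the {\it partner} of $m$. A positive arrow of $\Omega_C$ that is not a partner is called {\it plain}.

An edge has only one black end, so the paths $p_b$ of different negative arrows have no arrow in common. Hence different negative arrows have different partners, and every arrow of $p_b$ except the last is plain. We use the same words in $\wt\Omega$. There too, a lift of $m$ and the corresponding lift of $p_b$ have the same endpoints, because $m$ and $p_b$ bound a disk in the surface $S$ of Lemma~\ref{lem:acyclic}.

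\begin{lemma}\label{lem:plain}
If $\Omega_C$ has an arrow, then it has a directed cycle of plain arrows.
\end{lemma}

\begin{proof}
It suffices to show that a plain arrow enters every $f\in C$. Let $a$ be an arrow of $\Omega_C$ that enters $f$ and is not plain. Consider the next edge along the boundary of $f$, to the left of $a$. If $a$ is negative, then the white end $w$ of its edge is on its left, and the next edge is crossed by the last arrow of $p_w$. If $a$ is the partner of $m$, then the black end is on its left, and the next edge is crossed by $m$. In both cases the next arrow also belongs to $\Omega_C$ and enters $f$.

If no plain arrow entered $f$, we could repeat this step all the way around $f$, and no arrow would leave $f$. This contradicts strong connectivity.
\end{proof}

The next argument is modeled on the enumeration of words that avoid a set of non-overlapping patterns~\cite{GJ}. Here the patterns are the paths $p_b$.

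\begin{lemma}\label{lem:notonto}
If $\Omega_C$ has an arrow, then $\pi_1(F_+)\to\pi_1(Z)$ is not onto.
\end{lemma}

\begin{proof}
Suppose that it is onto. Then so is $\pi_1(\wt F_+)\to\pi_1(\wt Z)$, since these groups are the kernels of the maps to $\Pi$. By Lemma~\ref{lem:homology}, $V_+$ is onto.

Lift the cycle of Lemma~\ref{lem:plain} to an infinite path $x_0\to x_1\to\cdots$ of plain arrows. Its nodes are distinct by Lemma~\ref{lem:acyclic}. Choose $u\in\mathcal C$ with $V_+u=\delta$, where $\delta$ is the characteristic function of $x_0$. For a positive arrow $a$ of $\wt\Omega$, put
\[
j(a)=\begin{cases}
u(t(a))&\text{if $a$ is plain},\\
u(t(a))-u(t(m))&\text{if $a$ is the partner of $m$}.
\end{cases}
\]
A negative arrow and its partner have the same head, so the equation $V_+u=\delta$ becomes
\begin{equation}\label{eq:flow}
u(x)=\delta(x)+\sum_{a\ \mathrm{positive},\ h(a)=x}j(a).
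\end{equation}

We claim that $j\geq0$. The function $j$ has finite support. If the claim fails, choose $a$ with $j(a)<0$ whose head is minimal among the heads of such arrows. At every node $y<h(a)$, all terms of~\eqref{eq:flow} are non-negative. Hence $u(y)\geq0$, and $u(y)\geq u(t(a'))$ for every plain arrow $a'$ entering $y$. If $a$ is plain, this gives $j(a)=u(t(a))\geq0$. If $a$ is the partner of $m$, then the rest of $p_b$ is a path of plain arrows, possibly empty, from $t(m)$ to $t(a)$. So $u(t(a))\geq u(t(m))$, and again $j(a)\geq0$. This proves the claim.

Now~\eqref{eq:flow} gives $1\leq u(x_0)\leq u(x_1)\leq\cdots$. This is impossible, because $u$ has finite support.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}, $(4)\Rightarrow(1)$]
We follow the argument of Stallings~\cite{Sta62}. Let $\widehat E$ be the infinite cyclic cover of $E$ dual to $F_M$. By (4), $\pi_1(\widehat E)$ is finitely generated. The space $\widehat E$ is a bi-infinite chain of layers. By Lemma~\ref{lem:injective} they are glued along $\pi_1$-injective connected surfaces, so every subchain is $\pi_1$-injective.

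Suppose that $\Omega_M$ has a directed cycle, and let $Z$ be the layer of the component containing it. Choose a copy of $Z$ in $\widehat E$ so low that the part $A$ above it carries all of $\pi_1(\widehat E)$. Then
\[
\pi_1(A)=\pi_1(A\cup Z)=\pi_1(A)*_{\pi_1(F_+)}\pi_1(Z).
\]
In an amalgamated product, the two factors meet exactly in the amalgamated subgroup. Hence $\pi_1(F_+)=\pi_1(Z)$, which contradicts Lemma~\ref{lem:notonto}.
\end{proof}

\begin{remark}
Tameness cannot simply be dropped. Take a graph in the disk with an acyclic matching, and hang a path of two edges from one of its vertices into an inner face. The oriented divide changes by a tangency move between oppositely directed strands, so the link is unchanged and is still fibered. Adding the last edge of the path to the matching gives a matching whose quiver has a loop.
\end{remark}

\section{From divide to bipartite graph}\label{sec:5}

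Let $P$ be a filling divide. We construct $G_P$ as follows:
\begin{itemize}
\item[1.] near each double point, put a vertex on each of the four half-edges, join these vertices to form a square, and erase the part of $P$ inside the square;
\item[2.] color the vertices of each square alternately, in either of the two ways;
\item[3.] if an edge of $P$ now joins two vertices of the same color, subdivide it by a vertex of the other color;
\item[4.] erase the edges that lead to endpoints of $P$.
\end{itemize}
The graph $G_P$ is filling, and its inner faces are the squares and the inside regions of $P$.

The curve $\oP_{G_P}$ consists of two oppositely directed strands that follow $P$. They go straight through each double point, cross each other once or twice along each edge that has no endpoint, and join in a half circle at each endpoint. Shrink these strands onto $P$. The two strands along an edge keep opposite tangent directions, so their lifts never meet. Hence $L(G_P)$ is isotopic to $L(P)$; compare the doubling method of~\cite{GI02a,IN}.

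Let $\eta$ be an Eulerian coorientation. To define $M_\eta$, restore the erased edges for the moment, and give each endpoint the color opposite to that of its neighbor. Select each edge lying on $P$ whose black end is on the right of $\eta$. Every vertex added in Step~3 then lies on exactly one selected edge.

Suppose that $n_b$ black vertices and $n_w$ white vertices of a square lie on selected edges. The number of half-edges cooriented counterclockwise around the double point is $(2-n_b)+n_w$, so $n_b=n_w$. We can therefore select $2-n_b$ sides of the square so that each of its vertices lies on exactly one selected edge. When $n_b=0$ there are two choices, and we take either. The selected inner edges form the matching $M_\eta$.

\begin{proof}[Proof of Corollary~\ref{cor2}]
Draw an arrow across every edge, including the restored ones, by the rule used for $\Omega_M$. The resulting quiver contains $\Omega_{M_\eta}$, and its arrows across $P$ follow $\eta$.

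We claim that a path $x\to S\to y$ through a square $S$ can be replaced by a non-empty directed path that crosses only $P$. The three arrows around a vertex of $S$ do not form a directed cycle. So if the path crosses two adjacent sides of $S$, the third arrow at their common vertex is $x\to y$. Suppose that it crosses two opposite sides. Arrows of equal sign across opposite sides both enter or both leave $S$, so one of the two arrows is negative. If it is $S\to y$, then the other two arrows at an end of that side form a path $S\to z\to y$. The previous case, applied to $x\to S\to z$, gives $x\to z\to y$. The case in which $x\to S$ is negative is symmetric. This proves the claim.

Hence $M_\eta$ is acyclic if $\eta$ is. If $\Sigma$ is closed, then a directed cycle of $\eta$ is a directed cycle of $\Omega_{M_\eta}$. In that case $M_\eta$ is tame, since $G_P$ has no vertex of valence one. Both assertions now follow from Theorem~\ref{thm1}.
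\end{proof}

\begin{remark}
Let $P$ be admissible, and let $\eta$ point from the regions of one color to those of the other. In Step~2 we can color the vertices so that every edge of $P$ has a black end on the right of $\eta$ and a white end on the left. Then $\oP_{G_P}$ is the doubled curve of~\cite{IN}, and Step~4 of the introduction gives their gleams $\frac12$, $0$ and $-1$. The matching consists of all the inner edges lying on $P$. A compatible order lists the regions of one color, then the squares, then the regions of the other color. This is the LF-structure $\mathcal X_P$ of~\cite[Lemma~3.2]{IN}.

For a divide that is not admissible, take three horizontal and three vertical circles on the torus. Coorient two of the horizontal circles upward and the third downward, and treat the vertical circles in the same way. This coorientation is Eulerian and acyclic, so the link bounds a Lefschetz fibration on $N(T^2)$ with $18$ critical points.
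\end{remark}

\section{Lefschetz fibrations of plane graphs and free divides}\label{sec:6}

From now on $\Sigma$ is the disk $D$. Let $K$ be the part of the dual cell complex of $G$ that consists of the cells dual to the inner faces, inner edges and inner vertices. Orient each $1$-cell so that the black vertex is on its left. A function on the inner edges is then a cocycle exactly when its values at each inner vertex add up to zero.

The complement of $K$ in the plane is connected, because every dual cell not in $K$ is adjacent to the outer face. Hence $H_1(K)=0$, and every cocycle, with any coefficients, is the coboundary $dh$ of a function $h$ on the inner faces. We write $1_M$ for the characteristic function of $M$.

\begin{lemma}\label{lem:weight}
If $G$ has a weight $\theta$, then it has a matching. If $M$ is any matching and the arrow across $e$ lies on a directed cycle of $\Omega_M$, then $\theta(e)=1_M(e)$.
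\end{lemma}

\begin{proof}
The weight is a cocycle modulo $\Z$, so $\theta\equiv dh$ modulo $\Z$ for a function $h$ with values in $[0,1)$. The function $\theta-dh$ takes integer values in $(-1,2)$, and its values at each inner vertex add up to $1$. Thus it is the characteristic function of a matching.

For any matching $M$ we can write $\theta-1_M=dg$ with $g$ real. Along the arrow across $e$, the function $g$ increases by $\theta(e)$ if $e\notin M$, and by $1-\theta(e)$ if $e\in M$. These increments are non-negative, so they all vanish along a directed cycle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Let $M$ be an acyclic matching. Choose an injective function $h$ from the inner faces to $(0,1)$ that increases along the arrows. Then $1_M+dh$ is a strict weight. In $S^3$ all Seifert surfaces of $L(G)$ are homologous, so (b) follows from Theorem~\ref{thm1}.

Assume now that $G$ has a strict weight. By Lemma~\ref{lem:weight}, matchings exist and all of them are acyclic. Let $(M,h)$ and $(M',h')$ be two pairs as above, and write $1_{M'}-1_M=dk$ with $k$ integral. Put $h_s=(1-s)h+s(k+h')$ for $0\leq s\leq1$. Then $1_M+dh_s$ is a convex combination of strict weights. So $h_s$ takes different values in $\R/\Z$ on any two adjacent faces. Move the curve $\gamma_f$ along the path $h_s(f)$ in $\R/\Z$. The sequence of vanishing cycles changes only by cyclic permutations and by exchanges of disjoint curves. Hence the two Lefschetz fibrations are isomorphic.

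It remains to find the plumbing. We show, by induction on the number of inner faces, that if the curves $\gamma_f$ are simple, then the open book on $F_G$ given by any ordering of their twists is obtained from the disk by positive stabilizations. If there is no inner face, $F_G$ is a disk. Otherwise some edge $e$ separates an inner face $f$ from the outer face. The curve $\gamma_f$ runs once over the band of $F_G$ that corresponds to $e$, and none of the other curves runs over this band. Cutting the band gives $F_{G\setminus e}$ with the remaining curves. After a cyclic permutation the twist along $\gamma_f$ comes last, so the open book is a positive stabilization of one on $F_{G\setminus e}$. A positive stabilization is a plumbing of a positive Hopf band, and (a) follows.
\end{proof}

We turn to free divides.

\begin{definition}[\cite{GI02b,IN}]
A {\it free divide} $Q$ is a generic immersed system of intervals and circles in $D$ whose endpoints need not lie on $\partial D$. Its link $L(Q)$ is the link of the oriented divide obtained by doubling $Q$ and closing the doubled curve by a half circle around each endpoint. The {\it sign} of an endpoint records whether this half circle is traversed counterclockwise or clockwise.
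\end{definition}

The two strands may cross each other along the edges of $Q$. The shrinking argument of Section~\ref{sec:5} shows that $L(Q)$ depends only on $Q$ and the signs. An endpoint in an outside region can be moved to $\partial D$, where the circle of directions collapses to a point, so its sign does not matter. Changing all the signs amounts to rotating the fibers of $N(D)$ by $\pi$. Thus, up to reversing the orientation of the whole link, no sign is needed when there is only one free endpoint.

The construction of Section~\ref{sec:5} applies to a connected free divide with a double point, and gives a graph $G_Q$. The doubled curve goes counterclockwise around an endpoint exactly when the vertex of $G_Q$ next to that endpoint is black.

\begin{proof}[Proof of Theorem~\ref{thm4}]
Push all endpoints into the interior of $D$, so that there is one outside region. Let $s$ be a free endpoint. Let $t$ be the second free endpoint if there is one, and any other endpoint if not. We may assume that the sign of $s$ is counterclockwise.

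Color $G_Q$ so that the vertex next to $s$ is black and, if $t$ is free, the vertex next to $t$ is white. These requirements conflict only if $s$ and $t$ lie on opposite half-edges of the same double point. That cannot happen for a single interval, which passes twice through each double point. We now have $L(G_Q)=L(Q)$.

Regard $Q$ as a plane graph, and let $\omega$ be the average of the unit flows along all the simple paths from $s$ to $t$. For a vertex $u$ of a square, let $\omega(u)\in[-1,1]$ be the flow out of the double point through the half-edge of $u$. The four values at a double point add up to zero. Call $u$ {\it saturated} if $|\omega(u)|=1$. In that case every simple path from $s$ to $t$ uses the edge of $Q$ at $u$. So this edge is a bridge, and it has the same region on both sides. At most two vertices of a square are saturated. Put
\[
m(u)=\frac{1-\omega(u)}2\ \text{ if $u$ is black},\qquad
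m(u)=\frac{1+\omega(u)}2\ \text{ if $u$ is white}.
\]
In a square with black vertices $b_1,b_2$ and white vertices $w_1,w_2$, we have
\[
m(b_1)+m(b_2)=m(w_1)+m(w_2)=:\sigma>0 .
\]
Give the side $b_iw_j$ the value $\theta=m(b_i)m(w_j)/\sigma$, and give the edge that leaves the square at $u$ the value $\theta=1-m(u)$.

We check that $\theta$ is a weight. If an edge of $Q$ joins $u$ to $u'$, then $\omega(u')=-\omega(u)$. So $m(u)=m(u')$ if the colors differ, and $\theta$ is well defined. If the colors agree, then $m(u)+m(u')=1$, and the two values at the subdividing vertex add up to $1$. The three values at a vertex of a square also add up to $1$. The vertex next to a free endpoint has $m=1$, so the erased edge carries the value $0$. The vertices next to the other endpoints are not inner. Hence $\theta$ restricts to a weight on the inner edges.

No side of a square has value $1$. Indeed, this would force $m(b_i)=m(w_j)=\sigma=1$, and all four vertices would be saturated. So every inner edge with value $1$ lies on an isthmus. Both ends of such an edge are inner vertices of valence two or three. By Lemma~\ref{lem:weight}, $G_Q$ has a matching $M$, and $M$ is tame.

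If $Q$ has an isthmus, then the arrow across an edge of $G_Q$ on it is a loop. By Theorem~\ref{thm1}, $L(Q)$ is not fibered. This proves $(3)\Rightarrow(1)$.

Suppose that $Q$ has no isthmus. Then no inner edge lying on $Q$ has value $0$ or $1$. A side of a square has value $0$ only if $m(u)=0$ at one of its ends $u$. The edge of $Q$ at $u$ is then a bridge that does not contain a free endpoint. It is not an isthmus, so it lies in the outside region, and the side in question is not inner. Thus $\theta$ is strict. Theorem~\ref{thm3} now gives (2) and the assertion about Hopf bands. Finally, (2) implies (3).
\end{proof}

We close with two families of free divides.

\begin{example}
Start on $\partial D$ and spiral inward for $n$ turns. Then run outward across all the turns, turn back, run inward across them again, and stop. This free divide has no isthmus, so its knot bounds a Lefschetz fibration. For $n\geq3$ it satisfies neither hypothesis of~\cite[Theorem~1.2]{IN}.

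Next, start on $\partial D$, make one loop, cross the loop to enter the disk it bounds, make $k$ small curls there, and stop. Call this free divide $Q_k$. It has $k+2$ double points and $k+2$ inside regions, so $F_{G_{Q_k}}$ has genus $k+2$. It has $k$ isthmi, all in one region $f$. By Theorem~\ref{thm4}, the knot $L(Q_k)$ is fibered only for $k=0$.

At each curl, the two half-edges by which $\omega$ enters and leaves are adjacent. We can therefore color the squares so that $\omega$ runs along each isthmus from a white vertex to a black one. Then $\theta=0$ on the isthmi, and $0<\theta<1$ on all other inner edges. By Lemma~\ref{lem:weight}, the only arrows of $\Omega_M$ on directed cycles are $k$ positive loops at $f$.

The proof of Lemma~\ref{lem:homology} applies equally to the whole link $\Gamma_M$, without passing to a cover. It gives a triangular presentation matrix, with diagonal entries $1,\dots,1,1-k$, for the first homology of the exterior cut along $F_M$, relative to its top. A Seifert matrix of $F_M$ presents the same group, so its determinant is $\pm(1-k)$. In particular, $L(Q_2)$ has genus $4$ and a monic Alexander polynomial of degree $8$, and yet it is not fibered.
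\end{example}

\end{document}
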